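# EDGE MATRICES AND SMOOTHNESS OF MARGINAL LOG-LINEAR PARAMETERS

Claude

*Autonomous unpublished manuscript*

A collection of marginal log-linear parameters is complete if every effect is defined in exactly one margin. It has been conjectured that every complete collection parameterizes a contingency table smoothly. We treat the Jacobian as a system of linear regressions and show that the conjecture fails for every table with at least three variables, and for almost all collections as the number of variables grows. We characterize the sets of margins for which completeness does suffice, and give a necessary and sufficient path criterion for collections that move only main effects. We also construct a singular independence model in which no effect is constrained twice.

**1. Introduction.** Let $X_v$, for $v\in V=\{1,\dots,d\}$, be variables with finitely many and at least two levels each. A *table* is a strictly positive joint distribution $p$, and $p_M$ is its margin on $M\subseteq V$. With $A_v$ denoting the average over the levels of $X_v$, the *marginal log-linear parameter* of the *effect* $L$ in the margin $M\supseteq L$ is

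$$\lambda_L^M=P_L\log p_M,\qquad P_L=\prod_{v\in L}(I-A_v)\prod_{v\notin L}A_v. \tag{1.1}$$

A *complete collection* selects one margin $M(L)$ for each nonempty effect $L$. It is *smooth* if the map from $p$ to the parameters $\lambda_L^{M(L)}$ is one-to-one and has a nonsingular Jacobian everywhere. It is *hierarchical* if its margins can be ordered so that each effect is assigned to the first margin containing it.

For instance, in three variables,

$$\lambda_3^{3},\quad \lambda_2^{12},\quad \lambda_{12}^{12},\quad \lambda_{13}^{13},\quad \lambda_{23}^{23},\quad \lambda_1^{123},\quad \lambda_{123}^{123} \tag{1.2}$$

is complete. It becomes hierarchical when $\lambda_1^{123}$ is replaced by $\lambda_1^1$.

The parameters (1.1) were introduced by Bergsma and Rudas [2], and include the multivariate logistic parameters of Glonek and McCullagh [7]. Bergsma and Rudas proved that hierarchical complete collections are smooth and that no smooth parameterization contains an effect twice. Their theorem is a standard tool for showing that independence models are curved exponential families (see [5, 9]). It leaves open the complete collections that are not hierarchical. Forcina [6] and Evans [4] established smoothness for several classes of these, and Evans conjectured that every complete collection is smooth.

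We take edge matrices and partial inversion from the treatment of directed acyclic graphs by Marchetti and Wermuth [8]. They pass to a linear system, record its structural zeros in an edge matrix, and eliminate variables by partial inversion, so that what remains can be read along paths. Here the linear system is the Jacobian, and its graph may have cycles. Partial inversion reduces the feedback along these cycles to a single number, which can exceed one.

We show that (1.2) is not smooth for any numbers of levels, and deduce that smooth collections are rare. Two characterizations follow, one in terms of margins and one in terms of paths. They concern smoothness for all numbers of levels; we do not classify all smooth collections. The last section shows that the consequence of the conjecture for independence models is false as well.

**2. Edge matrices and Jacobians of complete collections.** In proofs we let $A_v$ average with an arbitrary probability vector $w_v$ of *weights*. The weights are equal unless stated otherwise. For any weights, the $P_L$ are projections that sum to the identity and satisfy $P_LP_K=0$ for $L\ne K$. We write $W_L$ for the range of $P_L$.

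2.1. *The Jacobian as a system of regressions.* We identify a table with $\log p$ and its parameters with $\sum_L\lambda_L^{M(L)}$, both taken modulo constants. The Jacobian is then a linear map $J$ on functions modulo constants.

LEMMA 1 (Compare [2, 4]). *The Jacobian at $p$ is given by*

$$Jf=\sum_{L\neq\varnothing}P_L\,E_p(f\mid X_{M(L)}). \tag{2.1}$$

*For positive weights, $J$ is the identity at $p=\prod_v w_v$.*

PROOF. For the table proportional to $pe^{tf}$, the logarithm of the margin on $M$ has derivative $E_p(f\mid X_M)-E_pf$ at $t=0$. At the product table, $E_p(f\mid X_M)=\prod_{v\notin M}A_vf$, and these averages are absorbed by $P_L$ for $L\subseteq M$. □

2.2. *Structural zeros and partial inversion.* Let $J_{LK}$ be the block of $J$ that maps $W_K$ to $W_L$. If $K\subseteq M(L)$, this block is the identity for $K=L$ and zero otherwise. Hence nonzero blocks can occur only at the ones of the *edge matrix*

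$$\mathcal J_{LK}=\begin{cases}1,&\text{if }K=L\text{ or }K\not\subseteq M(L),\\0,&\text{otherwise.}\end{cases}$$

Its graph has an arrow $K\to L$ for each off-diagonal one. A *component* is a maximal set of nodes that can all be reached from each other along arrows.

When the components are ordered compatibly with the arrows, $J$ is block triangular. Thus $\det J$ is the product of the determinants belonging to the components. An effect assigned to $V$ receives no arrow and contributes the factor one.

Within a component we use partial inversion [8, 10]. If the indices are split into $a$ and $b$, and $J_{aa}$ is invertible, then

$$(\operatorname{inv}_aJ)_{bb}=J_{bb}-J_{ba}J_{aa}^{-1}J_{ab},\qquad \det J=\det J_{aa}\,\det(\operatorname{inv}_aJ)_{bb}. \tag{2.2}$$

2.3. *Passing to larger tables.* The first of the next two lemmas adds levels and is proved in Appendix A.1. The second adds variables.

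LEMMA 2. *Let $\det J<0$ at some table, for weights $w_v(x)$ proportional to positive integers $n_v(x)$. Then, for equal weights and $\sum_xn_v(x)$ levels of $X_v$, the collection has a singular Jacobian somewhere and is not one-to-one.*

By continuity, a negative determinant for any weights, even with zero entries, implies that the collection is not smooth for some numbers of levels.

For $U\subseteq V$ and $S\subseteq V\setminus U$, the *slice* at $S$ is the complete collection on $U$ that assigns $L$ to $M(L\cup S)\cap U$.

LEMMA 3. *If a slice has a singular Jacobian at some table, then so has the whole collection.*

PROOF. Let $g$ be a nonconstant function annihilated by the Jacobian of the slice at the table $r$. Extend $r$ by independent uniform variables outside $U$, and take $0\ne\phi\in W_S$. Then $E(\phi g\mid X_M)$ equals $\phi\,E_r(g\mid X_{M\cap U})$ if $S\subseteq M$, and zero otherwise.

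Therefore only the effects $L\cup S$ with $L\subseteq U$ can occur in $J(\phi g)$. Those with $L\neq\varnothing$ vanish by the choice of $g$. If $S\ne\varnothing$, the remaining effect $S$ is removed by adding a suitable constant to $g$. □

**3. A counterexample in three variables.** We turn to the collection displayed in the Introduction.

PROPOSITION 1. *For any numbers of levels, the collection (1.2) has a singular Jacobian at some table and takes the same value at two different tables.*

The reason is that, with the other six parameters fixed, raising the marginal probability of a level of $X_1$ can lower its average conditional log odds.

PROOF OF PROPOSITION 1. By Lemma 2, it suffices to obtain $\det J<0$ for variables with levels $0,1$ and arbitrary positive weights. We write $p_{ijk}$ for the cell probabilities and use $+$ for summation over an index.

Fixing the six parameters other than $\lambda_1^{123}$ means fixing the distribution of $X_3$, the conditional distribution of $X_2$ given $X_1$, the odds ratios in the margins $13$ and $23$, and the three-factor interaction. Let $\delta$, with $\delta_{+++}=0$, be a direction of change of $p$ in which all these have derivative zero. Put

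$$\beta=\frac{p_{11+}}{p_{1++}}-\frac{p_{01+}}{p_{0++}},\qquad \frac1{a_k}=\frac1{p_{0+k}}+\frac1{p_{1+k}},\qquad \frac1{b_k}=\frac1{p_{+0k}}+\frac1{p_{+1k}}.$$

Then $\delta_{++k}=0$ and $\delta_{ij+}=\delta_{i++}\,p_{ij+}/p_{i++}$, so that $\delta_{+1+}=\beta\delta_{1++}$. The log odds of $X_1$ given $X_3=k$ has derivative $\delta_{1+k}/a_k$, and this must not depend on $k$. The same holds for $X_2$, with $b_k$. Hence

$$\delta_{1+k}=\frac{a_k}{a_0+a_1}\,\delta_{1++},\qquad \delta_{+1k}=\frac{\beta b_k}{b_0+b_1}\,\delta_{1++}. \tag{3.1}$$

The two-way margins of $\delta$ are now determined. They fix $\delta$ up to a multiple of $\chi_{ijk}=(-1)^{i+j+k}$, so we write $\delta=\delta^0+\theta\chi$ with $\delta^0_{111}=0$. The three-factor interaction gives

$$\theta=-\frac{\sum\chi_{ijk}\,\delta^0_{ijk}/p_{ijk}}{\sum 1/p_{ijk}}. \tag{3.2}$$

Thus $\delta_{1++}$ determines $\delta$. The Jacobian $J_0$ of the collection with $\lambda_1^1$ in place of $\lambda_1^{123}$ is therefore nonsingular everywhere, and $\det J_0>0$ by Lemma 1.

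Take $\delta_{1++}=1$. Since $J$ and $J_0$ differ in one row, $\det J/\det J_0$ is the ratio of the derivatives of $\lambda_1^{123}$ and $\lambda_1^1$ in the direction $\delta$. It has the sign of the weighted average of

$$s_{jk}=\frac{\delta_{1jk}}{p_{1jk}}-\frac{\delta_{0jk}}{p_{0jk}}.$$

As $s_{11}=s_{10}+s_{01}-s_{00}$, this average is

$$s_{00}+w_2(1)(s_{10}-s_{00})+w_3(1)(s_{01}-s_{00}). \tag{3.3}$$

Now let $p$ be proportional to

| | $ij=00$ | $ij=10$ | $ij=01$ | $ij=11$ |
|---|---|---|---|---|
| $k=0$ | $1$ | $1$ | $14$ | $9$ |
| $k=1$ | $\varepsilon$ | $20$ | $5$ | $\varepsilon^2$ |

and let $\varepsilon\to0$. All two-way margins stay bounded away from zero, so $\delta^0$ converges. In (3.2), the numerator is $O(\varepsilon^{-1})$ and the denominator has order $\varepsilon^{-2}$, so $\theta\to0$.

In the limit, $\beta=9/30-19/20=-13/20$, $a_1:a_0=4:6$ and $b_1:b_0=50:23$. By (3.1),

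$$\delta_{001}-\delta_{111}=\delta_{++1}-\delta_{1+1}-\delta_{+11}\longrightarrow-\frac25+\frac{13}{20}\cdot\frac{50}{73}=\frac{33}{730}>0.$$

Since $\delta_{111}\to0$ and $p_{001}\to0$, it follows that $s_{01}\to-\infty$, while $s_{00}$ and $s_{10}$ stay bounded. Hence (3.3) is negative for small $\varepsilon$. □

A large collection has many slices, and one bad slice is enough to destroy smoothness.

PROPOSITION 2. *For $d\ge3$ and any numbers of levels, the proportion of complete collections that are smooth is at most*

$$(253/256)^{2^{d-3}}.$$

PROOF. Choose a complete collection uniformly at random, so that the $M(L)$ are independent and uniform among the supersets of $L$. Fix a set $U$ of three variables. The $2^{d-3}$ slices on $U$ are independent, and each is uniform among the $4^3\cdot2^3=512$ complete collections on $U$. Six of these are relabellings of (1.2). By Proposition 1 and Lemma 3, a smooth collection has none of the six as a slice. □

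**4. Margins for which completeness suffices.** To prove smoothness, we treat the Jacobian and injectivity together. For a table $p$ and a function $f$, let $u_M$ denote either $E_p(f\mid X_M)$ for all $M$, or $\log E_p(e^f\mid X_M)$ for all $M$. Call $f$ *null* if $P_Lu_{M(L)}=0$ for every nonempty $L$.

In the first case, null means $Jf=0$. In the second, it means that $p$ and the table $q\propto pe^f$ have the same parameters. So a collection is smooth if and only if all null functions, of both kinds, are constant.

Part (ii) of the next lemma is the usual argument for mixed parameters in exponential families [1].

LEMMA 4. *For both definitions of $u_M$:*

(i) *if $f=g+h$ and $g$ depends only on $x_M$, then $u_M-g$ equals $h$ when $h$ is constant, and lies strictly between $\min h$ and $\max h$ otherwise;*

(ii) *if $f=\sum_{v\in S}f_v(x_v)$ and $u_{\{v\}}$ is constant for every $v\in S$, then $f$ is constant.*

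PROOF. Part (i) follows from the positivity of $p$. For (ii), the first definition gives $\operatorname{var}f=\sum_v\operatorname{cov}(f,f_v)=0$. The second gives $q_v=p_v$ for $v\in S$, hence $\sum(q-p)\log(q/p)=0$ and $q=p$. □

Nested margins are known to give smooth collections [4, 6]. Almost no other choice of margins is safe.

PROPOSITION 3. *For a set $\mathcal M$ of nonempty margins that includes $V$, the following are equivalent:*

(i) *every complete collection whose margins belong to $\mathcal M$ is smooth for all numbers of levels;*

(ii) *any two members of $\mathcal M$ are nested or are both singletons.*

PROOF. Assume (ii). The members with more than one element form a chain $V=N_1\supset\cdots\supset N_r$, and each contains all singleton members. Let $f$ be null. We have $u_{N_1}=f$. Suppose $u_{N_1}=\cdots=u_{N_j}=f$ with $j<r$. Every effect $L\not\subseteq N_{j+1}$ is assigned to one of $N_1,\dots,N_j$, so $P_Lf=0$. Then $f$ depends only on $x_{N_{j+1}}$, and $u_{N_{j+1}}=f$.

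By induction, $P_Lf=0$ for nonempty $L$ unless $L=M(L)=\{v\}$, in which case $u_{\{v\}}$ is constant. Lemma 4(ii) shows that $f$ is constant.

Conversely, let $M,N\in\mathcal M$ violate (ii). We distinguish two cases, and in both assign to $V$ all effects not mentioned.

(a) If $M$ and $N$ are disjoint, we may take $1,2\in M$ and $3\in N$. Assign the effects $1$ and $2$ to $M$ and the effect $3$ to $N$, and put $P=P_1+P_2$.

(b) Otherwise take $1\in M\cap N$, $2\in M\setminus N$ and $3\in N\setminus M$. Assign $12$ to $M$ and $3$ to $N$, and put $P=P_{12}$.

By Lemma 3, we may suppose $V=\{1,2,3\}$. Let $X_3$ have levels $\pm1$. Partial inversion with respect to the effects assigned to $M$ gives

$$\det J=1-\gamma,\qquad\text{where}\quad \gamma X_3=P_3\,E\{P\,E(X_3\mid X_1,X_2)\mid X_N\}. \tag{4.1}$$

We choose a function $\psi(x_1,x_2)$ with values $\pm1$ and a set $H$ of pairs on which $P\psi=\tfrac43\psi$.

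In case (a), let $X_1$ have two levels and $X_2$ three, and take

$$\psi=\begin{pmatrix}-1&-1&1\\-1&1&1\end{pmatrix},\qquad H=\{(1,1),(2,3)\}.$$

The row means are $-1/3,1/3$ and the column means are $-1,0,1$, which gives the required values on $H$.

In case (b), let $X_1$ have levels $1,2,3$, and let $X_2$ have the six levels $(j,\sigma)$ with $j\in\{1,2,3\}$ and $\sigma=\pm1$. Let $H$ be the set where $j=x_1$, and put $\psi=-\sigma$ on $H$ and $\psi=\sigma$ elsewhere. Then $P\psi=\psi-\sigma/3$, which equals $\tfrac43\psi$ on $H$.

Let $p$ be proportional to $1$ if $x_3=\psi$ and $(x_1,x_2)\in H$, to $\varepsilon$ at the other cells with $x_3=\psi$, and to $\varepsilon^2$ elsewhere. As $\varepsilon\to0$, $E(X_3\mid X_1,X_2)$ tends to $\psi$. Every value of $X_N$ occurs at a cell of the first type, so the outer expectation in (4.1) concentrates on such cells. Thus $\gamma\to4/3$, and $\det J$ is negative for small $\varepsilon$. □

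For $d\le2$, condition (ii) always holds. Together with Proposition 2, this shows that *for any given numbers of levels, all complete collections are smooth if and only if $d\le2$.*

**5. A path criterion for main effects.** Suppose that all effects with two or more variables are assigned to $V$, and that the main effect of $X_i$ is assigned to $M_i$. We call $C_i=M_i\setminus\{i\}$ the *context* of $i$.

The relevant part of the edge matrix defines a graph on $V$, with $k\to i$ if and only if $k\notin M_i$. A component is called a *cycle* if its arrows form one directed cycle and there are no others within it.

PROPOSITION 4. *Such a collection is smooth for all numbers of levels if and only if each component of its graph is a single node, is a cycle, or consists of nodes with empty context.*

For sufficiency we use a contraction argument in the spirit of Evans [4]. Necessity rests on the next lemma, proved in Appendix A.2, which allows rows of $J$ with different contexts to be computed from unrelated distributions.

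LEMMA 5. *Let $Y_i$, for $i\in U\subseteq V$, have finitely many levels. For each context $C$ of a node in $U$, let $p^C$ be a distribution of $Y_{U\setminus C}$ in which every $Y_i$ with $C_i=C$ has a positive margin. Define a map on tuples of functions $g_i(y_i)$, each taken modulo constants, by*

$$(\hat Jg)_i=g_i+\sum_{k\in U\setminus M_i}E_{p^{C_i}}\{g_k(Y_k)\mid Y_i\}.$$

*If $\det\hat J<0$, the collection is not smooth for some numbers of levels.*

PROOF OF PROPOSITION 4. Let the condition hold and let $f$ be null. Then $f=\sum_if_i(x_i)$. We take the components in an order compatible with the arrows, assuming that $f_k$ is constant on all earlier ones. For each $i$, apply Lemma 4(i) with $g=\sum_{k\in M_i}f_k$. Up to a constant, $-f_i$ is the average of $u_{M_i}-g$ over $x_{C_i}$.

For a single node, this makes $f_i$ constant. In a cycle, let $k$ be the predecessor of $i$. Either both $f_k$ and $f_i$ are constant, or

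$$\max f_i-\min f_i<\max f_k-\min f_k.$$

Going round the cycle shows that all are constant. If the contexts in a component are empty, then all other components are earlier, and Lemma 4(ii) applies.

For necessity, take a component of none of the three types. Nodes with the same context point to each other, so they lie in the same component. There are three cases.

*Case 1: all contexts in the component differ.* Let $U$ be the component and $\mathcal A$ its adjacency matrix. This matrix is irreducible, its row sums are at least one, and one of them exceeds one. Its Perron root $\rho$ is therefore simple and greater than one.

In $p^{C_i}$, let $Y_i$ be a uniform sign, and let the other variables be signs with $E(Y_k\mid Y_i)=-tY_i$. Then $\hat J=I-t\mathcal A$, whose determinant is negative for $t$ slightly above $1/\rho$.

*Case 2: some, but not all, contexts coincide.* Let $G$ be the set of nodes with a repeated context $C$. Choose a shortest sequence

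$$i\to k_1\to\cdots\to k_r\to i',\qquad i,i'\in G,\quad k_1,\dots,k_r\notin G,\quad r\ge1.$$

Then $k_r$ points to every node of $G$. The contexts of $k_1,\dots,k_r$ are distinct, since otherwise the sequence could be shortened.

Take $j\in G\setminus\{i\}$ and $U=\{i,j,k_1,\dots,k_r\}$. Give $Y_i$ the levels $0,1,2$ and the other variables the levels $0,1$. Choose the distributions as follows:

- in $p^C$, the variables $Y_j$ and $Y_{k_r}$ are independent and uniform, and $Y_i=Y_j+Y_{k_r}$;
- for the context of $k_1$, the variable $Y_{k_1}$ is uniform and $Y_i=2Y_{k_1}$;
- for the context of $k_s$ with $s>1$, the variable $Y_{k_s}$ is uniform and $Y_{k_{s-1}}=1-Y_{k_s}$.

In each distribution, the variables not mentioned are independent of those mentioned.

We partially invert on $a=U\setminus\{k_r\}$. The matrix $\hat J_{aa}$ is block triangular. Its diagonal blocks are identities except for the block of $\{i,j\}$, which has determinant $1/2$ because $E\{E(Y_j\mid Y_i)\mid Y_j\}=Y_j/2+1/4$.

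For $g_{k_r}(y)=y$, the equations $(\hat Jg)_a=0$ are solved by $g_i(y)=-y$, $g_j(y)=y$ and $g_{k_s}(y)=2y$ for $s<r$. The remaining row gives $y-2y=-y$. By (2.2), $\det\hat J=-1/2$.

*Case 3: all contexts coincide.* The component then has at least three nodes, say $1,2,3$, and their context contains a node $c$. Give $X_c$ the levels $1,\dots,5$. For $i\le3$, give $X_i$ the levels $(j_i,\sigma_i)$ with $j_i\in\{1,\dots,5\}$ and $\sigma_i=\pm1$. Let all other variables be independent and uniform, and let $p$ be proportional to:

- $1$, if $j_1=j_2=j_3=x_c$ and the three signs agree;
- $\varepsilon$, if $j_i\ne x_c$ for exactly one $i$, and $\sigma_i$ differs from both other signs;
- $\varepsilon^2$, otherwise.

By symmetry, $f=\sigma_1+\sigma_2+\sigma_3$ is an eigenvector of the block of $J$ belonging to the component. The eigenvalue is one for $\varepsilon=1$. As $\varepsilon\to0$, $E(f\mid X_i,X_c)$ tends to $3\sigma_i$ if $j_i=x_c$ and to $-\sigma_i$ otherwise. The eigenvalue thus tends to $(3-4)/5<0$, and it vanishes for some $\varepsilon>0$. □

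**6. A singular independence model.** An independence statement $u\perp\!\!\!\perp v\mid C$ holds if and only if, in the margin $M=\{u,v\}\cup C$, we have $\lambda_L^M=0$ for all $L$ with $\{u,v\}\subseteq L\subseteq M$. We say that the statement *constrains* these effects.

If no effect is constrained twice by a list of statements, the parameters involved belong to a complete collection. The conjecture would then make the model a smooth manifold. The singular models known to us, such as those of Drton [3], do repeat an effect. We show that repetition is not needed.

Take thirteen variables $T,X_i,Y_i,Z_i$ with levels $\pm1$, where $i$ runs modulo four. Write $X_{-i}$ for the three $X_j$ with $j\ne i$, and similarly for $Y$. The model is defined by

$$T\perp\!\!\!\perp Y_i\mid X_{-i},\qquad T\perp\!\!\!\perp Z_i\mid Y_{-i},\qquad T\perp\!\!\!\perp X_i\mid Z_i, \tag{6.1}$$

$$X_i\perp\!\!\!\perp X_{i+1}\mid X_{i+2},T,\qquad X_1\perp\!\!\!\perp X_3\mid T,\qquad X_2\perp\!\!\!\perp X_4\mid T, \tag{6.2}$$

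and by (6.2) with $Y$ in place of $X$.

PROPOSITION 5. *These statements constrain no effect twice, but the tables satisfying them do not form a differentiable submanifold.*

The proof shows that the conditional means, given $T=1$ and given $T=-1$, are fixed points of one map. The model is singular where two fixed points merge.

PROOF OF PROPOSITION 5. The three types of statement in (6.1) constrain effects made up of $T$ and, respectively, $Y_i$ with some of the $X_j$, $Z_i$ with some of the $Y_j$, and $X_i$ with or without $Z_i$. The statements (6.2) constrain each pair and each triple of the $X_j$ once, with and without $T$, and likewise for $Y$. All these effects differ.

By contraction, (6.2) gives $X_i\perp\!\!\!\perp(X_{i+1},X_{i+2})\mid T$ for all $i$. It therefore says exactly that any three of the $X_j$ are mutually independent given $T$.

For each variable $v\ne T$, call its conditioning variables in (6.1) its *parents*. Write the conditional mean of $v$ given its parents as a multilinear polynomial $k_v$. Together these polynomials define a map $k:\mathbb R^{12}\to\mathbb R^{12}$. In the model, the vectors $\mu^\pm$ of conditional means given $T=\pm1$ both satisfy $\mu=k(\mu)$. Put

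$$\Delta=\mu^+-\mu^-,\qquad B=\int_0^1k'(\mu^-+t\Delta)\,dt,\qquad D=\det(I-B).$$

These are smooth functions on the set of all tables. On the model we have $\Delta=B\Delta$, and hence

$$D\,\Delta=0. \tag{6.3}$$

We next construct a table $p^*$ at which both factors vanish. Let $\xi$ be uniform on the eight vectors of four signs with product one, and let $\zeta_i$ be the majority sign of $\xi_{-i}$. Then $\zeta=\xi$ if all four signs agree, and $\zeta=-\xi$ otherwise. So $\zeta$ is distributed as $\xi$, and $\xi_i$ is the majority sign of $\zeta_{-i}$. Any three coordinates of either vector are independent.

Obtain $X_i,Y_i,Z_i$ by multiplying $\xi_i,\zeta_i,\xi_i$, respectively, by independent signs of mean $\eta=(4/9)^{1/6}$. Let $T$ be an independent uniform sign. The resulting table $p^*$ is positive and belongs to the model. The majority of three signs is $(a+b+c-abc)/2$, so at $p^*$

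$$k_{Y_i}(a,b,c)=k_{Z_i}(a,b,c)=\frac{\eta^2(a+b+c)-\eta^4abc}{2},\qquad k_{X_i}(z)=\kappa z, \tag{6.4}$$

with $\kappa=\eta^2$.

Now put $\varphi(s)=(3\eta^2s-\eta^4s^3)/2$, and let $(s,\kappa)$ be a point near $(0,\eta^2)$ with

$$s=\kappa\,\varphi(\varphi(s)). \tag{6.5}$$

Prescribe the means $s$, $\varphi(s)$ and $\varphi(\varphi(s))$ for the $X_i$, $Y_i$ and $Z_i$. For each $v$, prescribe the margin of $v$ and its parents by making the parents independent with these means and using (6.4). By (6.5), this margin gives $v$ its prescribed mean.

Two of these margins share at most one variable, or two variables that are parents in both. They therefore assign consistent values to the moments of products of distinct variables. Keep all other such moments as they are at $p^*$. A table depends affinely on these moments, so we obtain a positive distribution $r_{s,\kappa}$ of the twelve variables.

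Let $T$ be uniform, with conditional distributions $r_{s,\kappa}$ and $r_{-s,\kappa}$. Both have the conditional means (6.4), so this table belongs to the model. Equation (6.5) thus yields two smooth curves in the model through $p^*$:

$$s=0\qquad\text{and}\qquad \kappa=s/\varphi(\varphi(s)).$$

The second passes through $p^*$ because $\eta^2\varphi'(0)^2=1$. Along it, $\Delta_{X_1}=2s$. Along the first, with $\mathbf 1$ the vector of four ones,

$$D=\det\Bigl\{I-\frac{\kappa\eta^4}{4}(\mathbf 1\mathbf 1^{\mathrm T}-I)^2\Bigr\}=\Bigl(1-\frac{9\kappa\eta^4}{4}\Bigr)\Bigl(1-\frac{\kappa\eta^4}{4}\Bigr)^3,$$

which has a simple zero at $\kappa=\eta^2$.

Suppose the model were a submanifold near $p^*$. Neither of the differentials of $D$ and $\Delta_{X_1}$ would vanish on its tangent space, so both would be nonzero on some tangent vector. Along a curve in the model with that tangent, $D\Delta_{X_1}$ would not vanish identically. This contradicts (6.3). □

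## APPENDIX: WEIGHTS AND ADDITIONAL LEVELS

**A.1. Splitting levels.** Unequal weights can be imitated by repeating levels.

PROOF OF LEMMA 2. By Lemma 1, $\det J$ takes both signs on the connected set of tables, so it vanishes somewhere. A continuous one-to-one map from a connected open subset of $\mathbb R^n$ into $\mathbb R^n$ has the same local degree at all points. At a regular point, this degree is the sign of the Jacobian determinant. Hence the weighted parameters are not one-to-one.

Replace each level $x$ of $X_v$ by $n_v(x)$ copies, and divide each cell probability equally among the copies of the cell. The logarithm of a new margin is

$$\log p_M(x_M)-\sum_{v\in M}\log n_v(x_v).$$

Equal averaging over the new levels is weighted averaging over the old ones. So the parameters of the split table equal the weighted parameters of $p$, up to terms not depending on $p$. Both a singular direction and a pair of tables with equal parameters carry over. □

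**A.2. Separating contexts.** We attach to each variable an indicator that is rarely one under $p$, but always one under the weights.

PROOF OF LEMMA 5. By continuity, we may take all $p^C$ positive. Give $Y_v$ a single level for $v\notin U$, and extend $p^C$ by independent uniform variables $Y_C$. For sets $F\subseteq V$ for which $p^F$ is not yet defined, let it be uniform. Put $X_v=(Y_v,Z_v)$ with $Z_v\in\{0,1\}$, and

$$p(y,z)\propto\varepsilon^{|F|}p^F(y),\qquad F=\{v:z_v=1\}.$$

Use weights concentrated on $z_v=1$.

Given $X_{M_i}$, the probability that all indicators outside $M_i$ are zero tends to one as $\varepsilon\to0$. The block of $J$ for the main effects therefore tends to a matrix $I+NR$, where $R$ restricts each $f_k(y_k,z_k)$ to $z_k=0$.

In row $i$, the weights set all indicators in $C_i$ to one. If in addition $z_i=0$, the limiting conditional expectation is taken under $p^{C_i}$. Hence $I+RN=\hat J$, and

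$$\det J\longrightarrow\det(I+NR)=\det(I+RN)=\det\hat J<0.$$

The remark after Lemma 2 completes the proof. □
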